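\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{athm}{Theorem}
\renewcommand{\theathm}{\Alph{athm}}
\newtheorem{alem}[athm]{Lemma}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Grav}{Grav}
\DeclareMathOperator{\Fort}{Fort}
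\DeclareMathOperator{\im}{im}

\begin{document}

\title[Twisting BPS cohomology]{Twisting BPS cohomology, \\ with applications to black hole operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the cohomology of the classical supercharge of $\mathcal N=4$ super Yang--Mills theory, which counts $\frac1{16}$-BPS operators at one loop. Classes that are not polynomials in gravitons are the candidates for black hole microstates, and have been constructed for a few gauge groups of small rank. We twist the cochain complex by a point of its own nilpotence variety, and show that the result is the complex for a Levi subgroup. It follows that non-graviton classes exist for every nonabelian gauge group, and that their support over the half-BPS ring is exactly the discriminant. For $U(N)$ and $SU(N)$ we invert the twist by an explicit formula, which gives a non-graviton operator of energy $\frac{19}{2}+46(N-2)$ for every $N\geq 2$. Since none exists below energy $N$, the threshold for such operators grows linearly with $N$, far below the black hole scale~$N^2$.
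\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Supersymmetric black holes in $\mathrm{AdS}_5\times S^5$ have energy and entropy of order $N^2$. Holography predicts that their microstates are $\frac1{16}$-BPS operators of $\mathcal N=4$ super Yang--Mills theory with gauge group $SU(N)$. At one loop, finding these operators is a problem in algebra~\cite{GGKM,CY}. For a gauge algebra $\fg$, they correspond to the relative Lie algebra cohomology
\[
H(\fg)=H^\bullet(\fg\otimes A,\fg;\C),\qquad A=\C[z_1,z_2]\otimes\wedge^\bullet[\theta_1,\theta_2,\theta_3].
\]
At infinite $N$ this cohomology is the Fock space of BPS gravitons. At finite $N$ the gravitons generate a subalgebra that is too small to account for black holes. Classes outside this subalgebra are called \emph{fortuitous}~\cite{CLcover}.

Chang and Yin conjectured that there are no fortuitous classes~\cite{CY}. Saddle-point evaluations of the superconformal index later indicated otherwise~\cite{CCMM,CKKN,BM}, but they do not produce operators. The first fortuitous class was found by Chang and Lin, for $SU(2)$ and at energy $\frac{19}2$~\cite{CLwords}; Choi, Kim, Lee and Park gave a compact formula for it~\cite{CKLP}. Further work has produced classes for $SU(3)$ and $SO(7)$, infinite families in low rank, and index computations that detect classes in several more small ranks~\cite{CKLLP,CCKLL,fused,GLRT}. To our knowledge, each construction so far is tied to one particular group. This leaves two problems. The first is to construct fortuitous operators for arbitrary~$N$. The second is to determine how the energy of the lightest one grows with~$N$. Trace relations appear at energy of order $N$, and black holes at order $N^2$, so that both scales are plausible.

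We solve the first problem, and solve the second up to a constant factor. Theorem~\ref{thm:support} shows that the conjecture of Chang and Yin fails for every nonabelian reductive gauge algebra, including the exceptional ones. It also shows exactly where the conjecture fails: as a module over the half-BPS ring, the fortuitous cohomology has the discriminant as its support. Theorem~\ref{thm:transfer} gives a formula that turns the $SU(2)$ class into a class for $U(N)$. The outcome, in Theorem~\ref{thm:threshold}, is that the least energy $E_{\min}(N)$ of a fortuitous class for $U(N)$ or $SU(N)$ satisfies
\[
N\;\leq\; E_{\min}(N)\;\leq\; \tfrac{19}{2}+46(N-2)\qquad\text{for all } N\geq 2.
\]
The lower bound is the classical stable range. The upper bound is new, and it holds for orthogonal and symplectic groups as well.

The method comes from the work of Saberi and Williams on pure spinor superfields~\cite{SW}. They restrict a Koszul complex to the complement of a hypersurface in the nilpotence variety, cancel the variables that become acyclic there, and recognize what remains as the Koszul complex of the twisted algebra. They use this to compute twists of known multiplets. We apply the same principle to the super Lie algebra $\fg\otimes A$, and run it in the other direction. Its twists are the algebras $\fl\otimes A$ for Levi subalgebras $\fl\subset\fg$, so that the twisted cohomology is the better understood one. We use it to produce untwisted classes.

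In physical terms the twist is the Higgs mechanism, and our operators describe an $SU(2)$ core surrounded by $N-2$ separated eigenvalues. This resembles the black holes dressed by dual giant gravitons that were proposed in~\cite{DDBH}, although we do not use that picture. All of our statements concern the classical supercharge. We do not address whether the classes survive higher loop corrections.

\subsection*{Notation}
We work over $\C$. The group $G$ is connected and reductive, with Lie algebra $\fg$, and $\Lambda_G=\C[\fg]^G$. Signs follow the Koszul rule for the total parity. Infinite sums over monomials of $A$ are formal, and identities between them are read coefficient by coefficient.

\section{Background}

\subsection{The complex}
For each monomial $\nu\neq1$ of $A$, introduce a $\fg$-valued variable $\Psi_\nu$ of parity opposite to that of $\nu$. These variables are the \emph{letters}. Let $\cO(\fg)$ be the free supercommutative algebra on their components. The odd superfield $\Psi=\sum_\nu\nu\,\Psi_\nu$ determines a differential by
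\[
Q\Psi=\tfrac12[\Psi,\Psi].
\]
We put $C(\fg)=\cO(\fg)^G$. Its cohomology is $H(\fg)$. A map of reductive algebras $\fl\to\fg$ induces a restriction map $C(\fg)\to C(\fl)$.

A monomial in the letters has a \emph{length}, which is its number of letters, and a \emph{multidegree} in the five variables of $A$. The differential raises the length by one and preserves the multidegree. The \emph{energy}, or classical scaling dimension, is
\[
E=\tfrac12(\text{length})+\tfrac12(\theta\text{-degree})+(z\text{-degree}).
\]
Every letter has energy at least one.

We single out the variable $\theta_1$. The total degree in the remaining variables $z_1,z_2,\theta_2,\theta_3$ will be called the \emph{weight}. Write
\[
\Psi=X+\theta_1Y,\qquad Y=Z+\eta,\qquad Z=\Psi_{\theta_1},
\]
where $X$ and $Y$ do not involve $\theta_1$. Then $X$ is odd, $Y$ is even, and both $X$ and $\eta$ have positive weight. The differential becomes
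\begin{equation}\label{eq:Q}
QX=\tfrac12[X,X],\qquad QY=[X,Y],\qquad QZ=0.
\end{equation}
Evaluating invariant polynomials on $Z$ makes $C(\fg)$ a complex of modules over $\Lambda_G$, the half-BPS ring.

\subsection{Gravitons}\label{ssec:grav}
Let $d$ be the de Rham differential of $A$. Then $d\Psi$ is even, and $Q\,d\Psi=[\Psi,d\Psi]$. For $P\in\Lambda_G$, every coefficient of the differential form $P(d\Psi)$ is therefore a cocycle. Their classes generate the \emph{graviton subalgebra} $\Grav(\fg)\subset H(\fg)$. A class is \emph{fortuitous} if it is not in this subalgebra, and we set
\[
\Fort(\fg)=H(\fg)/\Grav(\fg).
\]
Restriction takes gravitons to gravitons. If $P$ has degree $k$, then $P(Z)$ is the coefficient of $(d\theta_1)^k$ in $P(d\Psi)$. Thus $\Fort(\fg)$ is a $\Lambda_G$-module.

For $\fgl_N$ this agrees with the usual definition. The \emph{stable complex} is the free algebra on formal traces of words in the letters. By invariant theory~\cite{Procesi}, it surjects onto $C(\fgl_N)$, and the map is bijective in lengths at most $N$. Its cohomology is freely generated by the cyclic cohomology of the augmentation ideal of $A$~\cite{LQ,Tsygan}, which is spanned by the coefficients of the forms $\Tr(d\Psi)^k$; see~\cite{CY}. So $\Grav(\fgl_N)$ is the image of the stable cohomology. We use this fact only for the lower bound in Theorem~\ref{thm:threshold}.

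\subsection{Twisting}
The nilpotence variety of a super Lie algebra consists of its odd elements of square zero. Each such element defines a differential, and the resulting dg Lie algebra is the twist. For any $a\in\fg$, the element $\theta_1a$ lies in the nilpotence variety of $\fg\otimes A$.

Suppose that $a$ is semisimple with centralizer $\fl$, and write $\fg=\fl\oplus\fm$ with $\fm=[a,\fg]$. The differential $\ad(\theta_1a)$ vanishes on $\fl\otimes A$ and is acyclic on $\fm\otimes A$. Hence
\[
H^\bullet\big(\fg\otimes A,\ \ad(\theta_1a)\big)\cong\fl\otimes A.
\]
The principle of~\cite{SW} then suggests that $H(\fg)$ looks like $H(\fl)$ near the point $Z=a$. Lemma~\ref{lem:twist} makes this precise.

\subsection{The general structure of the computation}
We detect classes by restricting to subalgebras of the form $\fl=\fsl_2\oplus\fz$, with $\fz$ abelian. For these,
\[
H(\fl)=H(\fsl_2)\otimes\cO(\fz).
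\]
We call the length in the first factor the \emph{core length}.

\begin{lem}\label{lem:parity}
Let $\fl=\fsl_2\oplus\fz$ be the Lie algebra of a subgroup $L\subset G$.
\begin{enumerate}[label=\emph{\alph*}.]
\item If the restriction of a class in $H(\fg)$ has a nonzero component of odd core length, the class is fortuitous.
\item If $p\in\Lambda_L$ is not identically zero on $\fz$, then multiplication by $p$ is injective on $H(\fl)$. It preserves the parity of the core length.
\end{enumerate}
\end{lem}

\begin{proof}
The ring $\Lambda_L$ is generated by linear functions on $\fz$ and the quadratic invariant of $\fsl_2$. So $\Grav(\fl)$ lies in even core length, which proves (a). Likewise $p$ is the sum of $p|_\fz$ and terms of positive even core length. It acts on the lowest component of a class through $p|_\fz$, which is not a zero divisor in the free algebra $\cO(\fz)$. This proves (b).
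\end{proof}

The argument now has three steps. In \S\ref{sec:rankone} we exhibit a class of odd length for $\fsl_2$. In \S\ref{sec:general} we compute the twist of $C(\fg)$, and deduce that this class lifts to $\fg$ after denominators are cleared. In \S\ref{sec:unitary} we write down the lift for $\fgl_N$, and bound the order of its poles independently of $N$.

\section{Rank one}\label{sec:rankone}

The class in this section is the one found in~\cite{CLwords,CKLP}, and its contribution to the index was computed in~\cite{CKLLP}. We include a proof of its existence that can be checked by hand.

\begin{prop}\label{prop:core}
There is a cocycle $F\in C(\fsl_2)$ of length $7$ and multidegree $\theta_1^4\theta_2^4\theta_3^4$ that is not exact. It vanishes on diagonal superfields.
\end{prop}

\subsection{Details on the rank-one complex}
Let $V$ be the adjoint representation, on which the group acts as $SO(3)$. The letters of $z$-degree zero are
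\[
\phi\in U\otimes V,\qquad \psi\in U^\vee\otimes V,\qquad f\in V,
\]
of $\theta$-degrees $1,2,3$. Here $U=\C^3$, and the group $SL(U)$ acting on the $\theta_i$ commutes with $Q$. The letters $\phi$ and $f$ are even, and $\psi$ is odd. Up to nonzero constants,
\[
Q\phi^i=0,\qquad Q\psi_i=\epsilon_{ijk}\,\phi^j\times\phi^k,\qquad Qf=\phi^i\times\psi_i.
\]

Let $K$ be the direct summand of $C(\fsl_2)$ consisting of $SL(U)$-invariants of $\theta$-degree $12$ and $z$-degree zero. Consider its part of degree $(a,b,c)$ in $(\phi,\psi,f)$. Then $a+2b+3c=12$, and the length is $n=12-b-2c$. The Cauchy formulas give
\[
\Sym^a(U\otimes V)=\bigoplus_{|\lambda|=a}S_\lambda U\otimes S_\lambda V,\qquad
\wedge^b(U^\vee\otimes V)=\bigoplus_{|\mu|=b}S_\mu U^\vee\otimes S_{\mu'}V,
\]
where $\mu'$ is the transpose of $\mu$. Invariance under $SL(U)$ forces
\begin{equation}\label{eq:k}
\lambda=\mu+(k,k,k),\qquad k=4-b-c=n-8+c.
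\end{equation}
So this part of $K$ has dimension
\begin{equation}\label{eq:dim}
\sum_\mu\dim\big(S_\mu V\otimes S_{\mu'}V\otimes\Sym^cV\big)^{SO(3)},
\end{equation}
summed over partitions $\mu$ of $b$ that fit in a $3\times3$ square and satisfy $\mu_3\geq b+c-4$.

Write $[j]$ for the representation of spin $j$. Then $\Sym^cV=[c]+[c-2]+\cdots$, and the other representations that occur are as follows.
\[
\begin{array}{l|l}
\mu & S_\mu V\\ \hline
\varnothing,\ (1,1,1),\ (2,2,2) & [0]\\
(1),\ (1,1),\ (2,1,1),\ (2,2,1) & [1]\\
(2),\ (2,2),\ (3,1,1) & [0]+[2]\\
(2,1) & [1]+[2]\\
(3),\ (3,3) & [1]+[3]\\
(3,1),\ (3,2) & [1]+[2]+[3]
\end{array}
\]

\subsection{A class of odd length}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
Evaluating~\eqref{eq:dim} with the Clebsch--Gordan rule gives these dimensions.
\[
\begin{array}{c|ccccccccc}
n & 4&5&6&7&8&9&10&11&12\\ \hline
c=0 & & &0&3&4&2&0&1&1\\
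c=1 & & &2&6&4&1&0& & \\
c=2 & &0&2&2&1& & & & \\
c=3 & &1&0& & & & & & \\
c=4 &1& & & & & & & & \\ \hline
\dim K^n &1&1&4&11&9&3&0&1&1
\end{array}
\]
The Euler characteristic is $-1$, so $K$ has cohomology in some odd length.

The space $K^4$ is spanned by $(f\cdot f)^2$, which is not closed. Hence $H^5(K)=0$. If $n\geq9$, then $k\geq1$ in~\eqref{eq:k}, so that every element of $K^n$ is divisible by $\det\phi$. Now $\det\phi$ is a nonzero multiple of $Q(\phi^i\cdot\psi_i)$, and it is not a zero divisor. If $(\det\phi)\,W$ is closed, then $W$ is closed and $(\det\phi)\,W$ is exact. Thus $H^n(K)=0$ for $n\geq9$, and we conclude that $H^7(K)\neq0$.

Finally, the Weyl group acts by $-1$ on diagonal superfields. An invariant of odd length must vanish on them.
\end{proof}

We fix such an $F$. It has weight $8$ and energy $\frac{19}2$. We also regard it as a cocycle for $\fgl_2$, by projecting each letter to its traceless part. It still vanishes on diagonal superfields.

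\section{Arbitrary gauge groups}\label{sec:general}

Fix a Cartan subalgebra $\ft\subset\fg$, so that $\Lambda_G=\C[\ft]^W$ for the Weyl group $W$. The \emph{discriminant} $D\in\Lambda_G$ is the product of all the roots.

\begin{athm}\label{thm:support}
Let $p\in\Lambda_G$. Then $\Fort(\fg)[p^{-1}]=0$ if and only if $p$ vanishes on every root hyperplane in $\ft$. In particular, $\Fort(\fg)\neq0$ whenever $\fg$ is nonabelian, and every class becomes a graviton after multiplication by a power of $D$.
\end{athm}

\subsection{The twist of the complex}
Let $L\subset G$ be a Levi subgroup, and let $\fg=\fl\oplus\fm$ be the $L$-invariant decomposition. Define $\delta_L\in\Lambda_L$ by $\delta_L(Z)=\det(\ad Z|_\fm)$.

\begin{alem}\label{lem:twist}
Restriction induces an isomorphism of algebras
\[
H(\fg)\otimes_{\Lambda_G}\Lambda_L[\delta_L^{-1}]\xrightarrow{\ \cong\ }H(\fl)[\delta_L^{-1}].
\]
\end{alem}

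\begin{proof}
Let $\fl^\circ\subset\fl$ be the complement of the hypersurface $\delta_L=0$. The map $G\times^L\fl^\circ\to\fg$ is \'etale. The closed orbits in its source pass through semisimple elements of $\fl^\circ$. The centralizer in $G$ of such an element is connected and has Lie algebra contained in $\fl$, so it lies in $L$. Each closed orbit therefore maps isomorphically onto a closed orbit. By Luna's fundamental lemma~\cite{Luna}, an equivariant \'etale map of smooth affine varieties with this property is the base change of the induced map of quotients. That is,
\[
G\times^L\fl^\circ\cong\fg\times_{\fg\git G}(\fl^\circ\git L).
\]
Let $\cO^\flat$ be the algebra generated by the letters of $\cO(\fg)$ other than $Z$. Frobenius reciprocity gives
\[
C(\fg)\otimes_{\Lambda_G}\Lambda_L[\delta_L^{-1}]\cong\big(\C[\fl^\circ]\otimes\cO^\flat\big)^L.
\]
The map restricts $Z$ to $\fl^\circ$, so it commutes with $Q$ by~\eqref{eq:Q}. Since $\Lambda_L$ is free over $\Lambda_G$, the cohomology of the left side is $H(\fg)\otimes_{\Lambda_G}\Lambda_L[\delta_L^{-1}]$.

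Let $J$ be the kernel of the restriction $\C[\fl^\circ]\otimes\cO^\flat\to\cO(\fl)[\delta_L^{-1}]$. It is generated by the components of $X_\fm$ and $\eta_\fm$. Taking $L$-invariants is exact, so it remains to show that $J$ is acyclic.

Filter by the number of letters other than $Z$. This number is at most the weight, so the filtration is finite in each weight. The differential on the associated graded is
\[
Q_0\eta=[X,Z],\qquad Q_0X=0.
\]
Define an odd derivation $\kappa$ by $\kappa X_\fm=-(\ad Z)^{-1}\eta_\fm$, and by zero on the other generators. Then $Q_0\kappa+\kappa Q_0$ is the derivation that counts the letters valued in $\fm$. It is invertible on $J$. Hence $J$ is acyclic for $Q_0$, and so for $Q$.
\end{proof}

\subsection{The support of the fortuitous cohomology}

\begin{proof}[Proof of Theorem~\ref{thm:support}]
Suppose first that $p$ is not identically zero on the hyperplane $\fz=\ker\alpha$, for some root $\alpha$. The centralizer of $\fz$ is a Levi subalgebra $\fl=\fsl_2\oplus\fz$. The restriction of $\delta_L$ to $\fz$ is the product of the roots other than $\pm\alpha$, and is nonzero. By Proposition~\ref{prop:core} and Lemma~\ref{lem:parity}(b), the class $[F]\otimes1$ is nonzero in $H(\fl)[\delta_L^{-1}]$. It has odd core length, whereas $\Lambda_L$ lies in even core length.

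By Lemma~\ref{lem:twist}, some class $c\in H(\fg)$ therefore restricts to a class with a nonzero component of odd core length. By Lemma~\ref{lem:parity}, $p^kc$ is fortuitous for every $k\geq 0$. Thus $\Fort(\fg)[p^{-1}]\neq0$.

Conversely, if $p$ vanishes on every root hyperplane, then $D$ divides a power of $p$. It is enough to show that $\Fort(\fg)[D^{-1}]=0$. Lemma~\ref{lem:twist} for the maximal torus reads
\[
H(\fg)\otimes_{\Lambda_G}\C[\ft][D^{-1}]\cong\cO(\ft)[D^{-1}].
\]
The extension $\Lambda_G\subset\C[\ft]$ is faithfully flat. So it suffices to show that the gravitons generate the right side as an algebra over $\C[\ft][D^{-1}]$.

We obtain the letters $\Psi_\nu$ by induction on their weight $w\geq1$. Choose a monomial form $\omega$ that occurs in $d\nu$. For $P\in\Lambda_G$ of degree $k$, consider the coefficient of $(d\theta_1)^{k-1}\omega$ in $P(d\Psi)$. It has length $k$ and multidegree $\theta_1^{k-1}\nu$. It is thus the sum of a nonzero multiple of $dP_Z(\Psi_\nu)$ and a polynomial in letters of weight less than $w$. Let $P$ run over a set of basic invariants. Their Jacobian is a nonzero multiple of the product of the positive roots, and so is invertible. We can therefore solve for $\Psi_\nu$.
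\end{proof}

\section{Unitary groups}\label{sec:unitary}

The proof above gives no control over energies. For $\fgl_N$ we now construct the lift directly, using the twist that leaves $\fgl_2\oplus\fgl_{N-2}$ unbroken.

\subsection{Details on the splitting algebra}
Identify $\Lambda=\Lambda_{GL_N}$ with the symmetric polynomials in the eigenvalues $t_1,\dots,t_N$ of $Z$. The ring
\[
\Lambda'=\C[t_1,\dots,t_N]^{S_2\times S_{N-2}}
\]
is free over $\Lambda$. It has a trace map $\tr\colon\Lambda'\to\Lambda$, which sums over the two-element subsets of the eigenvalues. Put $\cO'=\cO(\fgl_N)\otimes_\Lambda\Lambda'$. The differential and the group act $\Lambda'$-linearly on $\cO'$, and they commute with $\tr\colon\cO'\to\cO(\fgl_N)$. We give each $t_i$ the same gradings as $Z$.

Over $\Lambda'$, the characteristic polynomial of $Z$ factors as $h_1h_2$. The two factors and their resultant are
\[
h_1(t)=(t-t_1)(t-t_2),\qquad h_2(t)=\prod_{j>2}(t-t_j),\qquad\delta=h_2(t_1)h_2(t_2).
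\]
The degree of $\delta$ is $2(N-2)$. It is not a zero divisor in $\cO'$, because it divides a nonzero polynomial in $Z$, and $\cO'$ is free over the polynomial ring on $Z$. An element of $\delta^{-k}\cO'$ is said to have \emph{pole order at most $k$}.

Choose homogeneous $u,v\in\Lambda'[t]$ with $uh_2+vh_1=\delta$. By the Cayley--Hamilton theorem,
\[
\pi=\delta^{-1}u(Z)h_2(Z)
\]
is an idempotent of rank two, with $h_1(Z)\pi=0$ and $h_2(Z)(1-\pi)=0$. It commutes with $Z$, satisfies $Q\pi=0$, and has pole order at most one.

Call a matrix $\beta$ \emph{lower} if $\beta=(1-\pi)\beta\pi$. On lower matrices, left and right multiplication by $Z$ satisfy $h_2(Z_L)=0$ and $h_1(Z_R)=0$. Hence
\[
\delta=u(Z_R)\big(h_2(Z_R)-h_2(Z_L)\big),
\]
and the right side is $Z_L-Z_R$ times a polynomial in $Z_L$ and $Z_R$. It follows that $\ad Z$ is invertible on lower matrices, and that its inverse raises the pole order by at most one.

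\subsection{Inverting the twist}
If $s-\pi$ is lower, then $s^2=s$, $s\pi=s$ and $\pi s=\pi$. In particular $(1-s)\eta s$ is lower. Since $\eta$ has positive weight, the recursion
\begin{equation}\label{eq:s}
s=\pi-(\ad Z)^{-1}\big((1-s)\,\eta\, s\big)
\end{equation}
determines such an $s$ weight by weight. We define an effective superfield on $\im\pi$ by
\[
\Phi=\pi\,\Psi\,s.
\]
This is the effective Hamiltonian construction of degenerate perturbation theory~\cite{Bloch}, applied to $Y$. Since $\im\pi$ is locally free of rank two, we can evaluate any invariant $F\in C(\fgl_2)$ on $\Phi$. The result is a $GL_N$-invariant element $F(\Phi)\in\cO'[\delta^{-1}]$.

\begin{athm}\label{thm:transfer}
Let $F\in C(\fgl_2)$ be a homogeneous cocycle of length $n$ and weight $w$ that vanishes on diagonal superfields. Put $M=2w+n$. For all $N\geq2$ and $j\geq0$,
\[
\cT_j(F)=\tr\Big(\delta^M(t_1+t_2)^j\,F(\Phi)\Big)
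\]
is a cocycle in $C(\fgl_N)$. Its length and energy exceed those of $F$ by $2M(N-2)+j$.

On block diagonal superfields with blocks of sizes one and two,
\begin{equation}\label{eq:res}
\cT_j(F)=\sum_b\delta_b^M\,(\Tr Z_b)^j\,F(\Psi_b).
\end{equation}
Here $b$ runs over the blocks of size two, and $\delta_b$ is the resultant of the characteristic polynomial of $Z_b$ with that of the remaining blocks of $Z$.
\end{athm}

The theorem follows from two lemmas.

\begin{alem}\label{lem:MC}
The effective superfield satisfies $Q\Phi=\Phi^2$.
\end{alem}

\begin{proof}
Since $s-\pi$ is lower, we have $(1-s)Zs=[Z,s-\pi]$. So~\eqref{eq:s} says that
\begin{equation}\label{eq:inv}
(1-s)\,Y s=0.
\end{equation}
Consider the lower matrix $\beta=Qs-(1-s)Xs$. Applying $Q$ to~\eqref{eq:inv} gives
\[
-(Qs)Ys+(1-s)(XY-YX)s+(1-s)Y(Qs)=0.
\]
By~\eqref{eq:inv}, $Ys=sYs$ and $(1-s)Y=(1-s)Y(1-s)$. The equation therefore becomes
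\[
(1-s)Y\beta=\beta\,Ys.
\]
If $\beta$ were nonzero, its component of lowest weight would be a nonzero lower matrix commuting with $Z$. This is impossible, so $\beta=0$.

Using~\eqref{eq:inv} once more, we find $Qs=(1-s)\Psi s$. Finally,
\[
Q\Phi=\pi\big(\Psi^2s-\Psi\,Qs\big)=\pi\Psi s\,\Psi s=\Phi^2,
\]
where the last step uses $s\pi=s$.
\end{proof}

\begin{alem}\label{lem:pole}
If $F\in C(\fgl_2)$ has length $n$ and weight $w$, then $F(\Phi)$ has pole order at most $2w+n$.
\end{alem}

\begin{proof}
We claim that the component of $s$ of weight $k$ has pole order at most $2k+1$. For $k=0$ this component is $\pi$. For $k>0$, each term on the right side of~\eqref{eq:s} involves one inverse of $\ad Z$, together with components of $1-s$ and $s$ of weights $a$ and $b$, where $a+b\leq k-1$. By induction its pole order is at most
\[
1+(2a+1)+(2b+1)\leq2k+1.
\]
The same bound then holds for the components of $\Psi s$ of weight $k$.

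By the first fundamental theorem of invariant theory~\cite{Procesi}, $F$ is a polynomial in traces of words in the letters. (Odd letters are handled by polarization.) Since $\Psi s\pi=\Psi s$, cyclicity gives
\[
\Tr\big(\Phi_{\nu_1}\cdots\Phi_{\nu_r}\big)=\Tr\big((\Psi s)_{\nu_1}\cdots(\Psi s)_{\nu_r}\big).
\]
Each term of $F$ contains $n$ letters of total weight $w$, and the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Local frames for $\im\pi$ can be chosen to depend only on $Z$ and $\Lambda'$, so that they are annihilated by $Q$. By Lemma~\ref{lem:MC}, evaluation on $\Phi$ is then a cochain map. By Lemma~\ref{lem:pole}, $\delta^MF(\Phi)$ is an invariant cocycle in $\cO'$, and so $\cT_j(F)$ is a cocycle in $C(\fgl_N)$. The recursion~\eqref{eq:s} is homogeneous, and $\Phi_\nu$ has the same gradings as $\Psi_\nu$. This gives the statement about length and energy.

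To prove~\eqref{eq:res}, restrict to all block diagonal superfields of the given shape. Adjoin the eigenvalues of each block of $Z$, and invert the differences of the $N$ eigenvalues. This extension of the coefficient ring is injective. Over it, $\cT_j(F)$ is a sum over the two-element subsets $I$ of the eigenvalues. For each $I$, the matrices $\pi$, $s$ and $\Phi$ are block diagonal, since $Z$ and $\eta$ are.

If $I$ consists of the two eigenvalues of a block $b$, then $\pi$ is the projection onto that block, and it commutes with $\eta$. So $s=\pi$ and $\Phi=\Psi_b$, which gives the term indexed by $b$ in~\eqref{eq:res}. Otherwise $I$ meets two different blocks. Then $\im\pi$ is a sum of two summands of rank one, each preserved by $\Phi$. Thus $\Phi$ is diagonal in a local frame, and $F(\Phi)=0$.
\end{proof}

\section{Applications: BPS operators at finite $N$}

From now on $F$ is the cocycle of Proposition~\ref{prop:core}, so that $M=23$. We write
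\[
O_N=\cT_0(F),\qquad E_N=\tfrac{19}2+46(N-2).
\]
The operator $O_N$ has energy $E_N$.

\subsection{The threshold for fortuitous operators}

\begin{athm}\label{thm:threshold}
Let $\fg\subset\fgl_N$ be $\fgl_N$ or $\fsl_N$ with $N\geq2$, or an orthogonal or symplectic algebra of rank at least two in its defining representation. Then the restriction of $O_N$ to $\fg$ is fortuitous. For $\fgl_N$ and $\fsl_N$, the least energy of a fortuitous class lies between $N$ and $E_N$.
\end{athm}

\begin{proof}
Let $\fl=\fsl_2\oplus\fz$ be the Levi subalgebra of $\fg$ attached to the root $e_1-e_2$. It consists of block diagonal matrices.

For $\fgl_N$ and $\fsl_N$ there is one block $b$ of size two. By~\eqref{eq:res}, $O_N$ restricts to $\delta_b^{23}F$. For the orthogonal and symplectic algebras there are two such blocks, $\Psi_b$ and $-\Psi_b^T$. Their traceless parts are conjugate. Their resultants agree, since the spectrum is symmetric under negation and $\delta$ has even degree. So $O_N$ restricts to $2\delta_b^{23}F$.

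In every case, the eigenvalue of the block $b$ on a generic element of $\fz$ differs from all the other eigenvalues. Thus $\delta_b|_\fz\neq0$. Lemma~\ref{lem:parity} shows that $O_N$ is fortuitous.

For the lower bound, take a cocycle for $\fgl_N$ of length less than $N$, and lift it to the stable complex. The differential of the lift has length at most $N$ and vanishes for $\fgl_N$, so it is zero. By \S\ref{ssec:grav}, the class is a graviton. A fortuitous class therefore has length at least $N$, and so energy at least $N$. The same holds for $\fsl_N$, because restriction from $\fgl_N=\fsl_N\oplus\C$ is surjective on cohomology in each length.
\end{proof}

In particular, for large $N$ a fortuitous operator need not have energy anywhere near that of a macroscopic black hole.

\subsection{Graviton hair}
For $SU(2)$, many products of $F$ with gravitons are known to be exact~\cite{CKLLP}. Theorem~\ref{thm:support} shows that every class of odd length for $\fsl_2$ is annihilated by a power of $\Tr Z^2$. Higher rank behaves differently. By Lemma~\ref{lem:parity}(b), the class $(\Tr Z^2)^kO_N$ is fortuitous for $\fsl_N$ whenever $N\geq3$ and $k\geq0$.

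In fact $O_N$ can carry any graviton hair that is visible on the other $N-2$ eigenvalues. Let $\Gamma_r$ denote the algebra obtained by evaluating $\Grav(\fgl_r)$ on diagonal superfields, and let a subscript $E$ denote the part of energy $E$.

\begin{cor}
For all $N\geq3$ and all $E$,
\[
\dim\Fort(\fgl_N)_{E+E_N}\geq\dim\,(\Gamma_{N-2})_E.
\]
\end{cor}

\begin{proof}
Let $\fz$ consist of the diagonal matrices whose first two entries vanish. Restriction to $\fz$ maps $\Grav(\fgl_N)$ onto $\Gamma_{N-2}$, as both are generated by the coefficients of the forms $\Tr(d\Psi)^k$. Lift a basis of $(\Gamma_{N-2})_E$ to gravitons $P_i$ of energy $E$, and restrict $O_NP_i$ to $\fsl_2\oplus\fz$. By~\eqref{eq:res}, the component of core length seven is
\[
[F]\otimes\Big(\prod_{j>2}t_j^{46}\Big)P_i|_\fz.
\]
These components are linearly independent. By Lemma~\ref{lem:parity}(a), the classes $O_NP_i$ are independent modulo gravitons.
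\end{proof}

\subsection{Products of fortuitous operators}
The operators can also be multiplied, which places several cores at different eigenvalues.

\begin{cor}
For $1\leq r\leq N/2$, the product $\cT_0(F)\,\cT_1(F)\cdots\cT_{r-1}(F)$ is a fortuitous class for $\fgl_N$.
\end{cor}

\begin{proof}
Restrict to $\fsl_2^{\oplus r}\oplus\fz$, the block diagonal algebra with $r$ blocks of size two. The cochain $F$ is odd. By~\eqref{eq:res}, the product restricts to
\[
\det\big((\Tr Z_b)^j\big)_{b,j}\ \prod_{b}\delta_b^{23}F(\Psi_b).
\]
The determinant is a Vandermonde determinant. So the component of length seven in each copy of $\fsl_2$ is $[F]^{\otimes r}$ times a nonzero polynomial on $\fz$. Gravitons have even length in each copy of $\fsl_2$, as in Lemma~\ref{lem:parity}.
\end{proof}

\begin{rmk}
We do not expect the slope $46$ to be optimal, and the exact value of $E_{\min}(N)$ remains open for general $N$. Nor do our bounds show that the classes constructed here account for an entropy of order $N^2$. Lemma~\ref{lem:twist} does reduce the general problem by induction on the rank. For semisimple $\fg$, it determines $H(\fg)$ from proper Levi subalgebras, \'etale locally, everywhere except at the origin of $\ft/W$.
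\end{rmk}

\end{document}
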